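\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\M{\mathcal{M}}
\def\FF{\mathcal{F}}
\def\QQ{\mathcal{Q}}
\def\pp{\mathfrak{p}}
\def\g{\gamma}
\def\d{\delta}
\def\G{\Gamma}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{The genus of multiple curves and moving cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic maximal arithmetic genus of the one-dimensional subschemes of a projective variety that are supported on a given closed subset. For subschemes of degree at most $D$, the maximum is either $O(D^{3/2})$, or $sD^2/2+O(D)$ for a positive rational number $s$ computed by self-intersection numbers on surfaces. This holds in every dimension and characteristic, with arbitrary singularities. It follows that a single multiple structure of large genus on a curve forces a multiple of the curve to move. Hartshorne's conjecture on curves with ample normal bundle is shown to be equivalent to a lower bound for the genus.
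\end{abstract}

\maketitle

\section*{Introduction}

A principle going back to Halphen and Castelnuovo says that a projective curve whose genus is large in terms of its degree lies on a surface of small degree, and that the surface accounts for the genus. For integral curves the principle has very precise forms \cite{GP,Harris,CCD}. Much less is known for nonreduced curves. Their maximal genus has been studied in $\P^3$ (see \cite{Ha94,BLS}) and, in connection with curve counting, on threefolds of Picard number one \cite{LR,Liu}. In these works the support of the curve is free to vary.

The purpose of this paper is to solve the asymptotic form of the maximal genus problem when both the ambient variety and the support are prescribed, with no hypothesis on either. The main case is that of the multiple structures on a fixed curve $C$ in a variety $X$. These depend only on the formal neighborhood of $C$. We show that their genus nevertheless detects algebraic surfaces in $X$ on which multiples of $C$ move.

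Let $X\subseteq\P^N$ be a projective variety over an algebraically closed field, and let $T\subseteq X$ be a closed subset. Denote by $G_T(D)$ the largest arithmetic genus of a subscheme of $X$ supported on $T$, of dimension at most one and degree at most $D$. Consider also the morphisms $f\colon Y\to X$ from smooth projective surfaces that are birational onto their images, and the effective divisors $\G$ on $Y$ such that the cycle $f_*\G$ is nonzero and supported on $T$. We set
$$
s(T):=\sup_{f,\G}\frac{\G^2}{(\deg f_*\G)^2},
$$
with the convention that $s(T)=0$ if no such divisor has $\G^2>0$. Our first result is the following (see Theorem~\ref{thm:asymptotic}).

\begin{theoremalpha}\label{thm:A}
If $s(T)=0$, then $G_T(D)=O(D^{3/2})$. If $s(T)>0$, then the supremum defining $s(T)$ is attained, so that $s(T)$ is rational, and
$$
G_T(D)=\frac{s(T)}2\,D^2+O(D).
$$
\end{theoremalpha}

In particular, no rate of growth strictly between $D^{3/2}$ and $D^2$ occurs. Theorem~\ref{thm:A} comes from an explicit inequality, valid for each single subscheme (see Theorem~\ref{thm:inequality}).

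\begin{theoremalpha}\label{thm:B}
Suppose that $N\ge3$ and that the ideal of $X$ is generated in degrees at most $r$, where $r\ge1$. Let $Z\subset X$ be a one-dimensional subscheme of degree $D$. Then there are finitely many morphisms $f_i\colon Y_i\to X$ as above, and nef effective $\Q$-divisors $P_i$ on $Y_i$, such that $\sum f_{i*}P_i\le[Z]$ as cycles and
$$
p_a(Z)-1\le\frac12\sum P_i^2+10(ND)^{3/2}+2NrD.
$$
\end{theoremalpha}

The exponent $3/2$ in Theorem~\ref{thm:B} is optimal (see Remark~\ref{rmk:optimal}).

In the last section these results are applied to the problem of moving cycles. Hartshorne conjectured that a high multiple of a submanifold with ample normal bundle moves in a large algebraic family \cite[Conjecture~III.4.4]{Ha70}. Fulton and Lazarsfeld found a two-dimensional counterexample \cite{FL}. For curves, it is not known whether some multiple moves at all. Ottem proved that the class of such a curve lies in the interior of the cone of curves \cite{Ottem}; see \cite{Wu} for recent work on these classes. We obtain a numerical criterion, and show that it loses nothing as far as the conjecture is concerned (see Corollary~\ref{cor:criterion} and Theorem~\ref{thm:equivalence}).

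\begin{theoremalpha}\label{thm:C}
Let $X$ be as in Theorem~\ref{thm:B}, and let $C\subset X$ be an integral curve. If some one-dimensional subscheme $Z\subset X$ of degree $D$, supported on $C$, satisfies
$$
p_a(Z)-1>10(ND)^{3/2}+2NrD,
$$
then a multiple of $C$ moves in $X$. Moreover, for each $n\ge2$, the following statements about smooth curves $C$ with ample normal bundle in complex projective $n$-folds are equivalent:
\begin{enumerate}
\item[(a)] every such curve has a multiple that moves;
\item[(b)] for every such curve, $G_C(D)/D^{3/2}$ is unbounded.
\end{enumerate}
\end{theoremalpha}

We do not prove or disprove Hartshorne's conjecture for curves. On a threefold, the infinitesimal neighborhoods of $C$ show that $G_C(D)/D^{3/2}$ stays bounded away from zero, but this falls short of (b) (see Remark~\ref{rmk:threefold}).

The proofs rest on a filtration of $\O_Z$, constructed in Section~3, whose quotients either lie on complete intersection curves of small multidegree or satisfy all equations of low degree of an integral surface. The main point is to control the twists in this filtration. Each residuation with respect to a surface lowers a value of the Hilbert function by an amount proportional to the degree of the surface, and this keeps the total twist of order $\sqrt D$. The two kinds of quotients are studied in Section~2.

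\section{Conventions and basic notation}

We work over an algebraically closed field $k$, of arbitrary characteristic unless otherwise stated. We fix $N\ge3$ and write $R=k[x_0,\dots,x_N]$. The saturated ideal of a subscheme $Z\subseteq\P^N$ is denoted by $I_Z$. For a homogeneous ideal $I$, we write $I_{\le b}$ for the set of its forms of degree at most $b$. Throughout, $X\subseteq\P^N$ is a projective variety, and $r\ge1$ is an integer such that $I_X$ is generated in degrees at most $r$. An $n$-fold is a smooth variety of dimension $n$.

For a closed subscheme $Z\subset\P^N$ of dimension at most one, possibly empty, we denote by $[Z]$ its one-cycle and by $\deg Z$ the degree of this cycle. Thus $\deg Z=0$ if $Z$ is finite. We set
$$
\g(Z):=-\chi(\O_Z)=p_a(Z)-1,
$$
so that $\chi(\O_Z(j))=j\deg Z-\g(Z)$. In particular,
\begin{equation}\label{eq:RR}
\g(Z)\le j\deg Z+h^1(\O_Z(j))\quad\text{for every } j.
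\end{equation}
The degree of a sheaf with support of dimension at most one is the degree of its one-cycle. On such sheaves, $H^1$ is right exact.

A {\it surface over $X$} is a morphism $f\colon Y\to X$ from a smooth connected projective surface, birational onto its image. We denote by $H$ the pull-back of the hyperplane class. By the Hodge index theorem, every $\Q$-divisor $\G$ on $Y$ satisfies
\begin{equation}\label{eq:Hodge}
\G^2\le\frac{(H\cdot\G)^2}{\deg f(Y)}.
\end{equation}

We use the following standard facts on the Zariski decomposition (see \cite[Chapter~14]{Badescu}). The positive part $P$ of an effective divisor $\G$ on $Y$ is a nef $\Q$-divisor with $0\le P\le\G$ and $P^2\ge\G^2$. If $M$ is a nef $\Q$-divisor and $\G-M$ is numerically equivalent to an effective $\Q$-divisor, then so is $P-M$. In that case $H\cdot M\le H\cdot P$ and $M^2\le P^2$.

\section{Curves on surfaces}

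We begin with the case in which no surface is involved.

\begin{lem}\label{lem:no-surface}
Let $Z\subset\P^N$ be a subscheme, and suppose that the zero set of $(I_Z)_{\le b}$ has dimension at most one, where $b\ge1$. Then $H^1(\O_Z(j))=0$ for $j\ge(N-1)b$, and $\g(Z)\le(N-1)b\deg Z$.
\end{lem}

\begin{proof}
Any $N-1$ general forms of degree $b$ in $I_Z$ define a complete intersection curve $W\supseteq Z$. Since $\omega_W=\O_W((N-1)b-N-1)$, we have $H^1(\O_W(j))=0$ for $j\ge(N-1)b$. This group surjects onto $H^1(\O_Z(j))$. The last assertion follows from \eqref{eq:RR}.
\end{proof}

Let now $S\subset\P^N$ be an integral surface of degree $\d$, with ideal $\pp$. We recall some classical facts on projections. The cones over $S$ with vertex a linear space of codimension four cut out $S$ as a set, so the zero set of $\pp_{\le\d}$ is $S$. In general coordinates, $S$ does not meet $\{x_0=x_1=x_2=0\}$, and
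$$
\pi=(x_0:x_1:x_2:x_3)
$$
maps $S$ finitely and birationally onto a surface $S'=\{h=0\}\subset\P^3$. Here $h\in A:=k[x_0,\dots,x_3]$ is irreducible of degree $\d$ and monic in $x_3$, and
$$
u:=\partial h/\partial x_3\ne0.
$$
Note that $u\notin\pp$, because $\pp\cap A=(h)$. Let $B$ be the normalization of $A/(h)$. Then $A/(h)\subseteq R/\pp\subseteq B$. The derivative of a monic equation lies in the conductor, that is,
\begin{equation}\label{eq:conductor}
uB\subseteq A/(h).
\end{equation}

\begin{lem}\label{lem:projection}
With the above notation, the following holds.
\begin{enumerate}
\item[(a)] For all integers $j\ge t\ge1$, we have $\dim(R/\pp)_j\ge\min\{\d,t/2\}\cdot t^2/8$.
\item[(b)] If $J$ is the ideal generated by $\pp_{\le N\d}$, then $R/J$ is a finite $A$-module and $uR\subseteq A+J$.
\end{enumerate}
\end{lem}

\begin{proof}
The subring $A/(h)$ of $R/\pp$ is free over $k[x_0,x_1,x_2]$, with basis $x_3^i$ for $0\le i<\d$. Each basis element with $i\le t/2$ contributes $\binom{j-i+2}2\ge t^2/8$ to the dimension in degree $j$. This proves (a).

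For $i\ge4$, the projection $(x_0:x_1:x_2:x_i)$ gives a form in $\pp_{\le\d}$ that involves only these variables and is monic in $x_i$. Hence $R/J$ is generated over $A$ by the monomials $w$ in $x_4,\dots,x_N$ of degree at most $(N-3)(\d-1)$. For each such $w$, by \eqref{eq:conductor}, there is a form $a\in A$ of the same degree as $uw$ with $uw-a\in\pp$. This degree is at most $N\d$, so $uw-a\in J$. This proves (b).
\end{proof}

We also need a bound for the number of sections of a divisor that does not involve the canonical class. It is obtained by slicing with a curve, as in the computation of Okounkov bodies of surfaces \cite{LM}.

\begin{lem}\label{lem:sections}
Let $Y$ be a surface over $\P^N$, and let $\G$ be an effective divisor on $Y$ with positive part $P$. Then
$$
h^0(Y,\G-H)\le\frac12P^2+H\cdot\G.
$$
\end{lem}

\begin{proof}
Let $\tau$ be the largest integer such that $h^0(\G-\tau H)>0$. Intersecting with $H$ gives $0\le\tau\le H\cdot\G$. For $0\le i\le\tau$, let $M_i$ be the moving part of $|\G-iH|$, and let $P_i$ be the positive part of a member of this system. We take $P_0=P$. Since $M_i$ is nef, we have $H\cdot M_i\le H\cdot P_i$. A general member of $|H|$ is an integral curve, and restricting to it we obtain
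$$
h^0(\G-iH)-h^0(\G-(i+1)H)\le h^0(M_i)-h^0(M_i-H)\le H\cdot P_i+1.
$$
For $1\le i\le\tau$, the divisor $P_i+H$ is nef, and $\G-(i-1)H-(P_i+H)$ is numerically equivalent to an effective $\Q$-divisor. Therefore
$$
P_{i-1}^2\ge(P_i+H)^2\ge P_i^2+2H\cdot P_i.
$$
Summing over $1\le i\le\tau$ gives $h^0(\G-H)\le P^2/2+\tau$.
\end{proof}

The next proposition is the main result of this section. The subscheme $Z$ is not required to lie on $S$. This is important, because the degrees of the generators of $\pp$ are not bounded linearly in $\d$.

\begin{prop}\label{prop:surface}
Let $S\subset\P^N$ be an integral surface of degree $\d$ with ideal $\pp$, and let $Z$ be a subscheme of dimension at most one such that $\pp_{\le N\d}\subseteq I_Z$. Let $f\colon Y\to S$ be a resolution of singularities. Then there is a nef effective $\Q$-divisor $P$ on $Y$ such that $f_*P\le[Z]$ and
$$
\g(Z)\le\frac12P^2+N\d\deg Z.
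$$
\end{prop}

\begin{proof}
The support of $Z$ is contained in $S$. We choose general coordinates, and keep the notation $\pi$, $S'$, $h$, $u$. The pairs of distinct points $(z,y)\in Z_{\rm red}\times S$ form a set of dimension at most three. A linear space of codimension four must satisfy three conditions in order to meet the line through $z$ and $y$. So only finitely many such pairs have $\pi(z)=\pi(y)$. It follows that
\begin{equation}\label{eq:only-curve}
\text{a one-dimensional component $C$ of $Z$ is the only curve of $S$ over $\pi(C)$.}
\end{equation}
Set $j:=(N-1)\d$.

The first step is to pass to $\P^3$. Let $Z'\subset S'$ be the scheme-theoretic image of $Z$. We have an exact sequence
$$
0\to\O_{Z'}\to\pi_*\O_Z\to\QQ\to0,
$$
where $\QQ$ is associated to the $A$-module $R/(A+I_Z)$. In particular, $[Z']\le\pi_*[Z]$. By Lemma~\ref{lem:projection}(b), $\QQ$ is a quotient of $\pi_*\O_W$, where $W:=Z\cap\{u=0\}$. The ideal of $W$ contains $\pp_{\le\d}$ and $u$, whose common zero set has dimension at most one. Thus $H^1(\QQ(j))=0$ by Lemma~\ref{lem:no-surface}, and so $h^1(\O_Z(j))\le h^1(\O_{Z'}(j))$.

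Let $\I$ be the ideal sheaf of $Z'$ in $S'$. We regard $\M:=\mathcal{H}om(\I,\O_{S'})$ as a fractional ideal containing $\O_{S'}$. Since $H^1(\O_{S'}(j))=0$ and $\omega_{S'}=\O_{S'}(\d-4)$, Serre duality gives
\begin{equation}\label{eq:duality}
h^1(\O_Z(j))\le h^2(\I(j))=h^0(\M(\d-4-j)).
\end{equation}

The second step is to pass to the common normalization $\widetilde S$ of $S$ and $S'$, with morphism $\nu\colon\widetilde S\to S$. Let $\eta$ be the generic point of a curve of $S'$, let $O$ be its local ring, and let $\widetilde O$ be the normalization of $O$. We trivialize $\O_{S'}(1)$ at $\eta$. As $O$ is Gorenstein of dimension one,
$$
\len(\M_\eta/O)=\len\operatorname{Ext}^1_O(O/\I_\eta,O)=\len(O/\I_\eta).
$$
By \eqref{eq:conductor} we have $u\widetilde O\subseteq O$, so the $\widetilde O$-module $u\widetilde O\M_\eta$ is contained in $\M_\eta$. Define an effective Weil divisor $\G_0$ on $\widetilde S$ by requiring that
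$$
\widetilde O(\G_0)=\widetilde O+u\widetilde O\M_\eta
$$
for every $\eta$. The coefficient of $(\pi\nu)_*\G_0$ at $\eta$ is
$$
\len_O\big(\widetilde O(\G_0)/\widetilde O\big)
\le\len_O\big((\widetilde O+\M_\eta)/\widetilde O\big)
\le\len(\M_\eta/O)=\len(O/\I_\eta).
$$
Hence $(\pi\nu)_*\G_0\le[Z']\le\pi_*[Z]$. By \eqref{eq:only-curve}, this implies $\nu_*\G_0\le[Z]$.

Multiplication by $u$ embeds $H^0(\M(\d-4-j))$ in $H^0(\widetilde S,\G_0+(2\d-5-j)H)$. Since $j\ge2\d$, we deduce from \eqref{eq:duality} that $h^1(\O_Z(j))\le h^0(\widetilde S,\G_0-H)$. Let $\G$ be the sum of the strict transform of $\G_0$ on $Y$ and of an effective exceptional divisor, large enough that $H^0(\widetilde S,\G_0-H)\subseteq H^0(Y,\G-H)$. Let $P$ be the positive part of $\G$. Then $f_*P\le f_*\G\le[Z]$, and \eqref{eq:RR} and Lemma~\ref{lem:sections} give
$$
\g(Z)\le(N-1)\d\deg Z+\frac12P^2+\deg Z\le\frac12P^2+N\d\deg Z.\qedhere
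$$
\end{proof}

\section{Filtrations of one-dimensional schemes}

In this section we reduce an arbitrary subscheme to the two situations just considered.

\begin{defi}
Let $t$ be a positive integer, and let $Z\subseteq X$ be a subscheme of dimension at most one. We say that $Z$ is {\it $t$-elementary} if one of the following conditions holds:
\begin{enumerate}
\item[(i)] the zero set of $(I_Z)_{\le2t}$ has dimension at most one; or
\item[(ii)] there is an integral surface $S\subseteq X$, of degree $\d\le t/N$, such that $(I_S)_{\le N\d}\subseteq I_Z$.
\end{enumerate}
A {\it $t$-filtration} of a sheaf is a finite filtration by coherent subsheaves whose quotients have the form $\O_{Z_i}(-a_i)$, with $Z_i$ $t$-elementary and $a_i\le t$.
\end{defi}

The integers $a_i$ may be negative. The sheaves admitting a $t$-filtration are therefore stable under extensions and under twisting by $\O(1)$.

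\begin{prop}\label{prop:filtration}
Let $Z\subseteq X$ be a subscheme of dimension at most one. If $t\ge r$ and $t^2>24N\deg Z$, then $\O_Z$ has a $t$-filtration.
\end{prop}

The proof is based on the following lemma.

\begin{lem}\label{lem:budget}
Let $t\ge r$ and $a\ge0$ be integers, and let $Z\subseteq X$ be a subscheme of dimension at most one such that
\begin{equation}\label{eq:budget}
\dim(R/I_Z)_{2t-a}<\frac{(t-a)\,t^2}{8N}.
\end{equation}
Then $\O_Z(-a)$ has a $t$-filtration.
\end{lem}

\begin{proof}
Condition \eqref{eq:budget} forces $a<t$. We argue by descending induction on $a$ and, for fixed $a$, by noetherian induction on $Z$. Write $I=I_Z$. If the zero set of $I_{2t-a}$ has dimension at most one, then $Z$ is $t$-elementary and we are done.

Otherwise this zero set contains an integral surface $S$, say of degree $\d$ and with ideal $\pp$. Thus $I_{2t-a}\subseteq\pp$. Since $I_X\subseteq I$ and $2t-a>r$, we have $S\subseteq X$. By Lemma~\ref{lem:projection}(a) and \eqref{eq:budget},
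$$
\min\{\d,t/2\}<\frac{t-a}N\le\frac t3.
$$
Therefore
\begin{equation}\label{eq:small}
N\d<t-a\qquad\text{and}\qquad\dim(R/\pp)_{2t-a}\ge\frac{\d t^2}8.
\end{equation}
If $\pp_{\le N\d}\subseteq I$, then $Z$ is again $t$-elementary.

In the remaining case, choose a form $g\in\pp\setminus I$ of degree $e$, with $1\le e\le N\d$. Let $Z_1$ and $Z_2$ be the subschemes defined by $I+(g)$ and by $(I:g)$. We have the residual sequence
$$
0\to\O_{Z_2}(-a-e)\to\O_Z(-a)\to\O_{Z_1}(-a)\to0.
$$
Since $I$ is saturated, $Z_1$ is a proper subscheme of $Z$. The pair $(Z_1,a)$ satisfies \eqref{eq:budget}, so $\O_{Z_1}(-a)$ has a $t$-filtration. On the other hand, $(I+(g))_{2t-a}\subseteq\pp$. Hence \eqref{eq:budget} and \eqref{eq:small} give
\begin{align*}
\dim\big(R/(I:g)\big)_{2t-a-e}
&=\dim(R/I)_{2t-a}-\dim\big(R/(I+(g))\big)_{2t-a}\\
&<\frac{(t-a)\,t^2}{8N}-\frac{\d t^2}8\le\frac{(t-a-e)\,t^2}{8N}.
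\end{align*}
Thus $(Z_2,a+e)$ satisfies \eqref{eq:budget}, and $\O_{Z_2}(-a-e)$ has a $t$-filtration as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filtration}]
We fix $t$ and use induction on $D:=\deg Z$. A reduced point is $t$-elementary, so every sheaf of finite length on $X$ has a $t$-filtration. Dividing $\O_Z$ by its largest subsheaf of finite length, we may therefore assume that $\O_Z$ is pure of dimension one.

Suppose first that $H^0(\O_Z(-1))\ne0$. A nonzero section gives an exact sequence
$$
0\to\O_W(1)\to\O_Z\to\O_{W'}\to0,
$$
with $W$ and $W'$ subschemes of $Z$. By purity, $\deg W>0$. If we had $\deg W=D$, then $W=Z$, again by purity, and $W'$ would be finite. This would give $\chi(\O_Z(1))\le\chi(\O_Z)$, which is false. So $W$ and $W'$ both have degree less than $D$, and we conclude by induction.

Suppose now that $H^0(\O_Z(-1))=0$. Restriction to a general hyperplane shows that $h^0(\O_Z(j))-h^0(\O_Z(j-1))\le D$ for all $j$. Hence
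$$
\dim(R/I_Z)_{2t}\le h^0(\O_Z(2t))\le(2t+1)D\le3tD<\frac{t^3}{8N},
$$
and Lemma~\ref{lem:budget} applies with $a=0$.
\end{proof}

For short, we write
$$
\varepsilon(D):=10(ND)^{3/2}+2NrD.
$$

\begin{thm}\label{thm:inequality}
Let $Z\subseteq X$ be a subscheme of dimension at most one and of degree $D$. Then there are finitely many surfaces $f_i\colon Y_i\to X$ over $X$, and nef effective $\Q$-divisors $P_i$ on $Y_i$, such that $\sum f_{i*}P_i\le[Z]$ and
$$
\g(Z)\le\frac12\sum P_i^2+\varepsilon(D).
$$
\end{thm}

\begin{proof}
Let $t:=r+\lfloor\sqrt{24ND}\rfloor$. By Proposition~\ref{prop:filtration}, $\O_Z$ has a $t$-filtration, with quotients $\O_{Z_i}(-a_i)$. Then
$$
[Z]=\sum[Z_i]\qquad\text{and}\qquad\g(Z)=\sum\big(\g(Z_i)+a_i\deg Z_i\big)\le\sum\g(Z_i)+tD.
$$
If $Z_i$ satisfies (i), then $\g(Z_i)\le2(N-1)t\deg Z_i$ by Lemma~\ref{lem:no-surface}. Otherwise $Z_i$ satisfies (ii) for some surface $S_i$. Proposition~\ref{prop:surface} then gives a divisor $P_i$ on a resolution $f_i\colon Y_i\to S_i$, such that $f_{i*}P_i\le[Z_i]$ and $\g(Z_i)\le P_i^2/2+t\deg Z_i$. Altogether,
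$$
\g(Z)\le\frac12\sum P_i^2+2NtD,
$$
and $2NtD\le\varepsilon(D)$ because $t\le r+5\sqrt{ND}$.
\end{proof}

\begin{rmk}\label{rmk:optimal}
The exponent $3/2$ cannot be lowered, even for smooth curves in $\P^3$. Let $Z$ be a smooth complete intersection of two surfaces of degree $e$. Then $D=e^2$ and $\g(Z)=e^3-2e^2$. Every surface containing $Z$ has degree at least $e$. So, by \eqref{eq:Hodge}, any divisors $P_i$ as in the theorem satisfy $\sum P_i^2\le D^2/e=e^3$. Hence $\g(Z)-\frac12\sum P_i^2\ge\frac12D^{3/2}-2D$.
\end{rmk}

\begin{rmk}
The use of residual sequences to bound the genus of nonreduced curves is classical (see, e.g., \cite{Ha94}), and an iterative method for threefolds, combined with wall-crossing, is developed in \cite{Liu}. On a smooth threefold every surface is a Cartier divisor, and one can take residuals with respect to it. Lemma~\ref{lem:budget} and Proposition~\ref{prop:surface} replace this step in higher dimension and on singular varieties.
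\end{rmk}

\section{The maximal genus with prescribed support}

We fix a closed subset $T\subseteq X$, and write $s=s(T)$. All implied constants in this section depend only on $X\subseteq\P^N$ and $T$. An effective $\Q$-divisor $\G$ on a surface $f\colon Y\to X$ over $X$ is said to be {\it admissible} if $f_*\G$ is nonzero and supported on $T$. Its {\it ratio} is $\G^2/(H\cdot\G)^2$. If the ratio is positive, then the positive part of $\G$ is admissible, and its ratio is at least as large.

\begin{lem}\label{lem:attained}
If $s>0$, then $s$ is the ratio of a nef admissible divisor. In particular, $s$ is rational.
\end{lem}

\begin{proof}
For an integral surface $S\subseteq X$, let $s_S$ be the supremum of $0$ and of the ratios of the admissible divisors on a resolution $Y$ of $S$. It does not depend on $Y$, since self-intersection is preserved by pull-back and does not decrease under the contraction of a $(-1)$-curve.

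We first show that $s_S$ is attained by a nef divisor when it is positive. If $S\subseteq T$, then $s_S=1/\deg S$ by \eqref{eq:Hodge}, and this is the ratio of a member of $|H|$. If $S\not\subseteq T$, then only finitely many curves $E_1,\dots,E_l$ of $Y$ are contracted or mapped into $T$. In this case $s_S$ is the supremum of $\G^2$ on the rational polyhedron
$$
\Big\{\G=\sum c_iE_i\;\Big|\;c_i\ge0,\ \G\cdot E_i\ge0\text{ for all }i,\ H\cdot\G=1\Big\}.
$$
This polyhedron is bounded, because the intersection form is negative definite on the contracted curves. A rational quadratic form attains its maximum on a rational polytope at a rational point, so $s_S$ is attained.

By \eqref{eq:Hodge}, $s$ is the supremum of the numbers $s_S$ with $\deg S\le2/s$. It remains to see that there are finitely many such numbers. The integral surfaces of bounded degree in $\P^N$ form a bounded family \cite[Corollaire~6.11]{Kleiman}. Consider an irreducible variety parameterizing some of them, not contained in $T$, and resolve the geometric generic fiber. The resolution and the curves $E_i$ spread out over a finite cover of a dense open subset of the parameter variety. After shrinking this subset, the numbers $E_i\cdot E_j$ and $H\cdot E_i$ are constant, and hence so is $s_S$. We conclude by noetherian induction.
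\end{proof}

\begin{lem}\label{lem:lower}
Let $\G$ be a nef admissible divisor with integer coefficients and $\G^2>0$. Then there are a constant $c$ and subschemes $Z_m\subseteq X$ supported on $T$, for $m\ge1$, such that
$$
\deg Z_m\le m\,H\cdot\G\qquad\text{and}\qquad\g(Z_m)\ge\frac12m^2\G^2-cm.
$$
\end{lem}

\begin{proof}
Let $f\colon Y\to S\subseteq X$ be the surface on which $\G$ lies. By the Hodge index theorem the support of $\G$ is connected, and so its image is contained in $T$. Let $Z_m$ be the scheme-theoretic image of $m\G$, so that we have an exact sequence
$$
0\to\O_{Z_m}\to f_*\O_{m\G}\to\QQ_m\to0.
$$
This gives the bound on the degree. The cokernel of $f_*\O_Y\to f_*\O_{m\G}$ embeds in $R^1f_*\O_Y(-m\G)$, which has finite length. Thus the natural map $f_*\O_Y/\O_S\to\QQ_m$ has cokernel of finite length. Its source has support of dimension at most one, so $h^1(\QQ_m)\le h^1(f_*\O_Y/\O_S)$. Moreover, $R^1f_*\O_{m\G}$ is a quotient of the sheaf of finite length $R^1f_*\O_Y$. Therefore
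\begin{align*}
\chi(\O_{Z_m})&=\chi(\O_{m\G})+h^0(R^1f_*\O_{m\G})-\chi(\QQ_m)\\
&\le-\tfrac12\,m\G\cdot(m\G+K_Y)+h^0(R^1f_*\O_Y)+h^1(f_*\O_Y/\O_S).\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:asymptotic}
For every $D$ we have
\begin{equation}\label{eq:upper}
G_T(D)-1\le\frac s2D^2+\varepsilon(D).
\end{equation}
If $s>0$, then $s$ is attained and rational, and $G_T(D)=\frac s2D^2+O(D)$.
\end{thm}

\begin{proof}
Let $Z$ be supported on $T$, with $\deg Z\le D$. Each divisor $P_i$ given by Theorem~\ref{thm:inequality} is admissible or has $H\cdot P_i=0$. In both cases $P_i^2\le s(H\cdot P_i)^2$. Since $\sum H\cdot P_i\le D$, we obtain \eqref{eq:upper}.

Assume now that $s>0$. Let $\G$ be a nef admissible divisor of ratio $s$, as given by Lemma~\ref{lem:attained}, with integer coefficients. Lemma~\ref{lem:lower} with $m=\lfloor D/(H\cdot\G)\rfloor$ gives $G_T(D)\ge sD^2/2-O(D)$.

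It remains to improve the error term in \eqref{eq:upper}. We may assume that $D$ is large and that $\g(Z)\ge sD^2/2$. Consider the filtration used in the proof of Theorem~\ref{thm:inequality}, and set $d_i:=\deg Z_i$. For the indices such that $P_i$ is defined and $d_i>0$, set $s_i:=P_i^2/d_i^2$. Then $s_i\le\min\{s,1/\deg S_i\}$, and
$$
sD^2\le\sum s_id_i^2+2\varepsilon(D)\le D\max_i(s_id_i)+2\varepsilon(D).
$$
So there is an index $i$ with $s_id_i\ge sD-O(\sqrt D)$. Since $s_i\le s$ and $d_i\le D$, it follows that
$$
D-d_i=O(\sqrt D)\qquad\text{and}\qquad s_i\ge s/2.
$$
In particular, $\d:=\deg S_i\le2/s$.

Let $g_1,\dots,g_l$ be a basis, consisting of forms, of the span of $(I_{S_i})_{\le N\d}$, and let $e_j:=\deg g_j$. The numbers $l$ and $e_j$ are bounded. Let $\FF''\subseteq\FF'\subseteq\O_Z$ be the steps of the filtration with quotient $\O_{Z_i}(-a_i)$. Multiplication by $g_j$ maps $\FF'(-e_j)$ into $\FF''$. Hence the ideal generated by $g_j$ in $\O_Z$ has degree at most
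$$
\deg(\O_Z/\FF')+\deg\FF''\le D-d_i=O(\sqrt D).
$$
Let $W\subseteq Z$ be the subscheme defined by $g_1,\dots,g_l$. Adding these equations one at a time, we filter the ideal of $W$ in $\O_Z$ with quotients $\O_{W_j}(-e_j)$, where $W_j\subseteq Z$ and $\deg W_j=O(\sqrt D)$. By \eqref{eq:upper}, we have $\g(W_j)\le O(D)$. Therefore
$$
\g(Z)=\g(W)+\sum_{j=1}^l\big(\g(W_j)+e_j\deg W_j\big)\le\g(W)+O(D).
$$
Finally, Proposition~\ref{prop:surface} applies to $W$ and $S_i$, and gives $\g(W)\le sD^2/2+N\d D$. Since $\d$ is bounded, this proves the theorem.
\end{proof}

\begin{rmk}
Singular surfaces cannot be left out of the definition of $s$. Let $C\subset\P^3$ be a twisted cubic. It lies on no plane, so $s(C)\le1/2$ by \eqref{eq:Hodge}. Its ratio on a smooth quadric is $4/9$. On the minimal resolution of a quadric cone containing it, the strict transform plus one half of the exceptional curve has self-intersection $9/2$. Thus $s(C)=1/2$, and this value is attained on no smooth surface of $\P^3$.
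\end{rmk}

\begin{rmk}
Suppose that $T=X$ and $\dim X\ge2$, and let $\d_0$ be the least degree of a surface in $X$. Then $s=1/\d_0$ by \eqref{eq:Hodge}, and the theorem gives
$$
G_X(D)=\frac{D^2}{2\d_0}+O(D).
$$
For integral curves this leading term is the one of Halphen's theory \cite{GP,Harris,CCD}. For arbitrary subschemes of threefolds of Picard number one, Castelnuovo bounds of this kind are proven in \cite{LR,Liu}. These works also give information on the terms of lower order, which we do not determine.
\end{rmk}

\section{Curves with ample normal bundle}

Let $C\subset X$ be an integral curve.

\begin{defi}
We say that {\it a multiple of $C$ moves} in $X$ if there are a smooth projective surface $\Sigma$, a fibration of $\Sigma$ over a smooth curve, and a morphism $\Sigma\to X$ with two-dimensional image, such that some fiber is mapped into $C$.
\end{defi}

The direct images of the fibers then form a nonconstant family of effective cycles containing $mC$, for some $m>0$. Conversely, such a family gives a surface $\Sigma$ by resolving a component of its total space. So the condition says that some $mC$ is not an isolated point of the Chow variety of $X$.

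\begin{lem}\label{lem:moves}
If $s(C)>0$, then a multiple of $C$ moves in $X$.
\end{lem}

\begin{proof}
Let $\G$ be a nef admissible divisor with integer coefficients and $\G^2>0$, on a surface $f\colon Y\to X$ over $X$. As in Lemma~\ref{lem:lower}, its support is mapped onto $C$. By Riemann--Roch, $m\G$ belongs to a pencil for $m\gg0$. We remove the fixed part of the pencil, resolve its base points, and take the Stein factorization.
\end{proof}

Together with \eqref{eq:upper}, this gives the following criterion.

\begin{cor}\label{cor:criterion}
If a subscheme $Z\subseteq X$ supported on $C$ satisfies $\g(Z)>\varepsilon(\deg Z)$, then $s(C)>0$, and a multiple of $C$ moves in $X$.
\end{cor}

\begin{rmk}
Suppose that $C$ is smooth, of degree $d$ and genus $g$. Let $Z$ be a primitive structure of multiplicity $m$ on $C$, in the sense of \cite{BF}. Then $\O_Z$ has a filtration with quotients $\O_C,L^{-1},\dots,L^{1-m}$, for a line bundle $L$ on $C$, and
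$$
\deg Z=md,\qquad\g(Z)=\binom m2\deg L+m(g-1).
$$
If $\deg L>0$, the corollary applies as soon as $m$ exceeds an explicit bound depending only on $N$, $r$ and $d$. One should compare this with the algebraicity of formal surfaces along a curve with positive normal bundle \cite{Ha68,Bost}, where a structure of infinite order is given. A sufficient condition of a different nature for positivity of a curve in a threefold, in terms of Seshadri constants, is studied in \cite{Paoletti}.
\end{rmk}

The converse of Lemma~\ref{lem:moves} is false, as a fiber of a fibered surface shows. For the conjecture on ample normal bundles, however, the two properties are interchangeable.

\begin{thm}\label{thm:equivalence}
Let $k=\mathbb C$ and $n\ge2$. Consider the pairs $(X,C)$, where $X\subseteq\P^N$ is a projective $n$-fold and $C\subset X$ is a smooth connected curve with ample normal bundle. The following statements are equivalent:
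\begin{enumerate}
\item[(a)] for every such pair, a multiple of $C$ moves in $X$;
\item[(b)] for every such pair, $G_C(D)/D^{3/2}$ is unbounded;
\item[(c)] for every such pair, $s(C)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (b) and (c) are equivalent by Theorem~\ref{thm:asymptotic}, and (c) implies (a) by Lemma~\ref{lem:moves}. Assume (a), and fix a pair $(X,C)$.

A vector bundle on a smooth complex projective curve is ample if and only if all its nonzero quotient bundles have positive degree \cite{Ha71}. Thus the minimal slope of $N_{C/X}$ is at least $1/(n-1)$. Let $X'\to X$ be the cyclic cover of degree $n$ branched along a general hypersurface section of degree $n$. The inverse image $C'$ of $C$ is smooth and connected, and $N_{C'/X'}$ is the pull-back of $N_{C/X}$. Since semistability is preserved by finite covers of complex curves, the minimal slope of $N_{C'/X'}$ is at least $n/(n-1)>1$. Let $X''$ be the blow-up of $X'$ at a point $p\in C'$, with exceptional divisor $E$. The strict transform $C''$ of $C'$ has normal bundle $N_{C'/X'}(-p)$, which is therefore ample.

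Applying (a) to $(X'',C'')$, we obtain a fibered surface $\Sigma$, a morphism $\phi\colon\Sigma\to X''$ with two-dimensional image, and a fiber $F$ mapped into $C''$. The pull-back of an ample divisor is big on $\Sigma$, and so has positive degree on $F$. Hence $\phi_*F=mC''$ with $m>0$. In particular, $\phi(\Sigma)\not\subseteq E$ and $\phi^*E\cdot F=m$. So some component $\Theta$ of $\phi^*E$ satisfies $\Theta\cdot F>0$. For $a\gg0$ the effective divisor $aF+\Theta$ has positive self-intersection, and is thus big. Its support is mapped into $C$ by the composition $\Sigma\to X$, whose image is a surface $S$.

Let $Y\to S$ be a resolution. After blowing up $\Sigma$ and pulling back $aF+\Theta$, we may assume that $\Sigma\to S$ factors through a generically finite morphism $\Sigma\to Y$. The direct image of $aF+\Theta$ on $Y$ is big and effective, and its support is mapped into $C$. Its positive part is then admissible, with positive self-intersection. Hence $s(C)>0$.
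\end{proof}

\begin{rmk}\label{rmk:threefold}
Let $C$ be a smooth curve of degree $d$ and genus $g$ in a projective threefold, and suppose that $N_{C/X}$ has slope $\mu>0$. The subscheme $Z_j$ defined by $\I_C^j$ has
$$
\deg Z_j=\binom{j+1}2d,\qquad\g(Z_j)=\sum_{i=0}^{j-1}(i+1)(i\mu+g-1)\sim\frac\mu3j^3.
$$
So $G_C(D)\ge cD^{3/2}$ for some $c>0$ and all large $D$. By Theorem~\ref{thm:asymptotic}, the order of growth of $G_C(D)$ is then exactly $D^{3/2}$ or exactly $D^2$. By Theorem~\ref{thm:equivalence}, statement (a) for threefolds says precisely that the first case does not occur when $N_{C/X}$ is ample. We do not know whether it occurs.
\end{rmk}

\end{document}
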